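\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\mc}{\mathcal}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\uBL}{\underline{\mathrm{BL}}}
\newcommand{\Bloc}{\mathrm{BL}_{\mathrm{loc}}}
\newcommand{\Bqp}{\mathrm{BL}_{\mathrm{qp}}}

\begin{document}

\title{Sharp asymptotics for regularized Brascamp-Lieb constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maldague showed that the regularized Brascamp-Lieb constant on $[-R,R]^n$ is comparable to an explicit power $R^\kappa$. We prove that for every datum it equals $(A+o(1))R^\kappa$, and we identify $A$ as the product of a local and a quasi-periodic Brascamp-Lieb constant. The error term saves a power of $R$ for algebraic data and for almost all data, while in general it can decay arbitrarily slowly. We also find the best constant in the locally uniform form of the upper bound.
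\end{abstract}

\maketitle

Given surjective linear maps $\pi_j:\R^n\to\R^{n_j}$ and exponents $p_j\in[0,1]$, $j=1,\ldots,J$, the associated Brascamp-Lieb inequality is
\begin{equation}\label{HBL}
\int_{\R^n}\prod_{j=1}^Jf_j(\pi_jx)^{p_j}dx\le \BL(\vec\pi,\vec p)\prod_{j=1}^J\Big(\int_{\R^{n_j}}f_j\Big)^{p_j},\qquad f_j\ge0,
\end{equation}
where $\BL(\vec\pi,\vec p)$ is the best constant. Factors with $p_j=0$ can be deleted, so we assume that all $p_j$ are positive. These inequalities originate in \cite{BL}. Lieb \cite{Lieb} proved that gaussians determine the constant, and Bennett, Carbery, Christ, and Tao (BCCT) \cite{BCCT,BCCT2} characterized its finiteness.

This paper concerns a regularized form of \eqref{HBL} which is meaningful for all data. A \emph{step function} on $\R^{n_j}$ will mean a nonnegative function which is constant on each cube $m+[0,1)^{n_j}$, $m\in\Z^{n_j}$. We identify it with its restriction to $\Z^{n_j}$. Set
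\begin{equation}\label{Cdef}
\uBL(\vec\pi,\vec p,R)=\sup_{\vec f}\int_{[-R,R]^n}\prod_{j=1}^Jf_j(\pi_jx)^{p_j}dx,
\end{equation}
where the $f_j$ range over step functions with $\|f_j\|_1\le1$. For a subspace $U\le\R^n$ write
\[ \Delta(U)=\dim U-\sum_{j=1}^Jp_j\dim\pi_j(U),\qquad\text{and let}\qquad \kappa=\max_{U\le\R^n}\Delta(U). \]
Maldague \cite[Theorem 1]{M} proved that there are $c,C>0$, depending on the datum, with
\begin{equation}\label{Mal}
cR^\kappa\le\uBL(\vec\pi,\vec p,R)\le CR^\kappa\qquad\text{for all }R\ge1.
\end{equation}
This estimate has applications to multilinear Kakeya inequalities \cite{M,ZK} and to decoupling \cite{GOZZ}. The strongest refinement we know of is due to B\'enard and He \cite{BH}. They bound $C$ explicitly through the singular values of the restrictions $\pi_j|_U$. In particular they show that $C$ is locally uniform in $\vec\pi$, which extends a theorem of Bennett, Bez, Flock, and Lee \cite{BBFL}. Their upper and lower bounds still differ by a constant factor, so they do not decide whether $R^{-\kappa}\uBL(\vec\pi,\vec p,R)$ converges. We show that it always does, and we find the limit.

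Among the subspaces which maximize $\Delta$ there is a smallest one (Lemma \ref{subspace}). Throughout the paper it is called $V$, and
\[ W=V^\perp,\qquad V_j=\pi_j(V),\qquad W_j=V_j^\perp\le\R^{n_j}. \]
We write $P_U$ for orthogonal projection onto $U$. A space of dimension zero carries the unit point mass. Let $K=[-1,1]^n$, and for $y\in W$ let $K_y=\{v\in V:v+y\in K\}$. The first factor of the limit is the local Brascamp-Lieb constant of the best section,
\begin{equation}\label{locdef}
\Bloc=\sup\Big\{\int_{K_y}\prod_{j=1}^Jg_j(\pi_jv)^{p_j}dv\ :\ y\in W,\ g_j\ge0,\ \int_{V_j}g_j\le1\Big\}.
\end{equation}
It is finite by \cite[Theorem 2.2]{BCCT2}, or by rescaling \eqref{Mal} for the maps $\pi_j|_V$.

For the second factor, let $\T=\R/\Z$. Call a step function $f_j$ \emph{quasi-periodic} if
\begin{equation}\label{qpf}
f_j(m)=F_j(P_{W_j}m,\alpha_jm),\qquad m\in\Z^{n_j},
\end{equation}
for a linear map $\alpha_j:\R^{n_j}\to\R^{d_j}$ and a compactly supported Lipschitz function $F_j\ge0$ on $W_j\times\T^{d_j}$. Such a function is supported within bounded distance of $V_j$. The mean of a function $\phi$ along a subspace $U$ is
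\[ \mc M_U(\phi)=\lim\frac1{|Q|}\int_{Q+U^\perp}\phi, \]
the limit being taken over cubes $Q\subset U$ whose side length tends to infinity. The means that we use exist by Lemma \ref{means}. Define
\begin{equation}\label{qpdef}
\Bqp=\sup\Big\{\mc M_V\Big(\prod_{j=1}^J(f_j\circ\pi_j)^{p_j}\Big)\ :\ f_j\text{ quasi-periodic},\ \mc M_{V_j}(f_j)\le1\Big\}.
\end{equation}
Thus $\Bloc$ depends on the cube $K$ but not on the lattices, and $\Bqp$ depends on the lattices but not on $K$.

Let $\F\subset\R$ be the field generated by the matrix entries of the $\pi_j$. We call $\vec\pi$ \emph{Diophantine} if for each $D$ and each $\xi\in\F^D$ there is $C$ such that every nonzero number $\nu\cdot\xi$ with $\nu\in\Z^D$ has absolute value at least $C^{-1}|\nu|^{-C}$. Data with algebraic entries are Diophantine by Liouville's inequality. So is almost every $\vec\pi$. This follows by clearing denominators and using the Borel-Cantelli lemma, because in a fixed ball a nonzero integer polynomial of degree $d$ is smaller than $\eta$ in absolute value only on a set of measure $O(\eta^{1/d})$.

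\begin{theorem}\label{main}
For every datum $(\vec\pi,\vec p)$, the constants $\Bloc$ and $\Bqp$ are positive and finite, and
\[ \uBL(\vec\pi,\vec p,R)=\big(\Bloc\cdot\Bqp+o(1)\big)R^\kappa\qquad\text{as }R\to\infty. \]
If $\vec\pi$ is Diophantine, the term $o(1)$ is $O(R^{-c})$ for some $c=c(\vec\pi,\vec p)>0$. Moreover, for every datum there is a single tuple $\vec\alpha$ of matrices with entries in $\F$ such that restricting \eqref{qpf} to this $\vec\alpha$ does not change the supremum \eqref{qpdef}.
\end{theorem}

For rational data, the last statement says that $\Bqp$ is computed by functions which are periodic along $V_j$, with one fixed lattice of periods. When $\Delta(\R^n)=\kappa$, the factor $\Bqp$ is the ordinary Brascamp-Lieb constant of the quotient datum on $\R^n/V$, and so it is given by Lieb's theorem (see \S\ref{examples}). In general the limit depends on the arithmetic of $\vec\pi$. The following example shows this. It also shows that, without a Diophantine hypothesis, the error term in Theorem \ref{main} cannot be improved.

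\begin{theorem}\label{example}
For $0<\theta<1$, consider on $\R^2$ the maps $\pi_1(x,y)=(x,y)$ and $\pi_2(x,y)=y-\theta x$, with $\vec p=(\frac12,1)$. Then $\kappa=\frac12$ and
\[ \lim_{R\to\infty}R^{-1/2}\,\uBL(\vec\pi,\vec p,R)=\Big(\frac43-\frac{\theta^2}3+\frac{\theta^3}{10}-\frac1{10\,\theta q^4}\Big)^{1/2}, \]
where $q$ is the reduced denominator of $\theta$, and $q=\infty$ for irrational $\theta$. For every positive function $\eta(R)\to0$ there is a $\theta$ for which the error in this limit is not $O(\eta(R))$.
\end{theorem}

Our last result is the sharp form of the locally uniform bounds in \cite[Theorem 3]{M} and \cite{BH}. For $a_j\in[0,1]^{n_j}$, replace $\pi_jx$ by $\pi_jx+a_j$ in \eqref{Cdef} and \eqref{qpdef}, which amounts to translating the lattices. We prove Theorem \ref{main} in this generality, uniformly in $\vec a$. Write $\Bqp(\vec a)$ for the resulting quasi-periodic constant.

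\begin{theorem}\label{stab}
For every datum $(\vec\pi,\vec p)$,
\[ \limsup_{\vec\pi'\to\vec\pi,\ R\to\infty}R^{-\kappa}\,\uBL(\vec\pi',\vec p,R)=\Bloc\cdot\sup_{\vec a}\Bqp(\vec a), \]
where $\kappa$ and the constants on the right are those of $\vec\pi$.
\end{theorem}

The supremum over $\vec a$ is needed. For the maps $x$, $y$, $x+y$ on $\R^2$ with $\vec p=(1,1,1)$, the limit in Theorem \ref{main} is the area $\frac12$ of a triangle, and the constant in Theorem \ref{stab} is the area $\frac34$ of a hexagon. We do not determine the best exponent $c$ in Theorem \ref{main}, and we do not know whether $y=0$ is always optimal in \eqref{locdef}.

In \S\ref{lower} we prove the lower bound in Theorem \ref{main}, using test functions with a slow and a fast variable as in homogenization theory. The main work is in \S\ref{upper}, where we show that functions of this kind are nearly extremal. Splitting a datum along a subspace goes back to \cite{BCCT,BCCT2} and underlies the proof of \eqref{Mal}. Here it can lose a constant factor, since the lattice cubes need not be aligned with $V_j$. We therefore average the inputs over approximate periods of the lattices, with weights chosen so that the integral hardly decreases (Lemma \ref{average}). Both this step and our localization arguments are forms of Ball's convolution inequality, see \cite[\S6]{BCCT}. Localizing with nearly extremal gaussians of controlled eccentricity is an idea of Bennett, Bez, Buschenhenke, Cowling, and Flock \cite{BBBCF}. Theorems \ref{example} and \ref{stab} are proved in \S\ref{examples} and \S\ref{stability}. We use \eqref{Mal} throughout.

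\section{Lower bound for $\uBL(\vec\pi,\vec p,R)$}\label{lower}

Fix $a_j\in[0,1]^{n_j}$, write
\[ \Pi\vec f(x)=\prod_{j=1}^Jf_j(\pi_jx+a_j)^{p_j}, \]
and let $\uBL(\Omega)$ be the supremum of $\int_\Omega\Pi\vec f$ over step functions with $\|f_j\|_1\le1$. We study $\uBL(RK)$. Let $k=\dim V$, $k_j=\dim V_j$ and $p_*=\min_jp_j$, so that $\kappa=k-\sum_jp_jk_j$. Constants $c$, $C$, and those implicit in $\lesssim$, may depend on $\vec\pi$, $\vec p$ and the tuple $\vec\alpha$ in use, but never on $\vec a$. For a vector $y$, let $[y]$ be a nearest integer point and $\|y\|_\T=|y-[y]|_\infty$.

\begin{lemma}\label{subspace}
There is a smallest maximizer $V$ of $\Delta$, and it has a basis in $\F^n$. If $k_j>0$, then $p_j<1$. There is $\tau>0$ such that, whenever $p_j\le q_j\le(1+\tau)p_j$, the estimate \eqref{Mal} for the nonzero maps $\pi_j:V\to V_j$ and the exponents $q_j$ holds with the power $R^{k-\sum q_jk_j}$.
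\end{lemma}

\begin{proof}
Over any field, the inclusion $\pi_j(U\cap U')\subset\pi_jU\cap\pi_jU'$ gives
\begin{equation}\label{super}
\Delta(U+U')+\Delta(U\cap U')\ge\Delta(U)+\Delta(U').
\end{equation}
So the maximizers are closed under intersection, and there is a smallest one. We now use the descent argument familiar from Harder-Narasimhan filtrations. The smallest maximizer among subspaces of $\C^n$ is preserved by all automorphisms of $\C$ which fix $\F$. Their fixed field is $\F$, so the reduced echelon basis of this maximizer lies in $\F^n$. Complexification preserves $\Delta$, and therefore the real span of this basis is $V$.

If $k_j>0$, minimality gives $0<\Delta(V)-\Delta(V\cap\ker\pi_j)\le(1-p_j)k_j$. Finally, the conditions $\Delta(U)<\Delta(V)$ for $U\subsetneq V$ amount to finitely many strict linear inequalities in $\vec p$. They persist for nearby exponents.
\end{proof}

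The quotient maps $\bar\pi_j=P_{W_j}\pi_j|_W:W\to W_j$ are surjective, and $P_{W_j}\pi_j=\bar\pi_jP_W$. For $U\le W$,
\begin{equation}\label{quot}
\dim U-\sum_jp_j\dim\bar\pi_j(U)=\Delta(V+U)-\Delta(V)\le0.
\end{equation}
In particular the common kernel of the $\bar\pi_j$ is trivial.

Let $E_\delta$ be the set of $x\in\R^n$ for which some coordinate of some $\pi_jx+a_j$ is within $\delta$ of an integer. It meets each unit cube in measure $O(\delta)$.

\begin{lemma}\label{basic}
Let $R\ge1$, let $\Omega\subset\R^n$ be measurable with diameter $O(R)$, and let $f_j,f_j'$ be step functions with integrals $O(1)$. Then
\begin{align}
\int_\Omega|\Pi\vec f-\Pi\vec f'|&\lesssim R^\kappa\max_j\|f_j-f_j'\|_1^{p_*},\label{cont}\\
\int_{\Omega\cap E_\delta}\Pi\vec f&\lesssim\delta R^\kappa.\label{edge}
\end{align}
\end{lemma}

\begin{proof}
Translating $\Omega$ only changes $\vec a$ and translates the inputs by integer vectors, so assume $0\in\Omega$. Let $f_j^\sharp(m)=\sum_{|m'-m|\le C}f_j(m')$. For $C$ large, $f_j(\pi_jx+a_j)\le f_j^\sharp(\pi_jx')$ whenever $x,x'$ lie in one unit cube. Summing over unit cubes and applying \eqref{Mal} to the $f_j^\sharp$ gives \eqref{edge}, and also $\int_\Omega\Pi\vec f\lesssim R^\kappa\prod_j\|f_j\|_1^{p_j}$. This last bound gives \eqref{cont} if we change one input at a time and use $|s^{p}-t^{p}|\le|s-t|^{p}$ for $0<p\le1$.
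\end{proof}

For the rest of this section, fix linear maps $\alpha_j:\R^{n_j}\to\R^{d_j}$.

\begin{definition}
Let $H\ge4$ and $z\in W$. An \emph{$H$-profile centered at $z$} is a tuple $\vec F$ of $H$-Lipschitz functions $F_j:V_j\times W_j\times\T^{d_j}\to[0,H]$, where $F_j(u,w,s)=0$ unless $|u|\le H$ and $|w-\bar\pi_jz|\le H$. It determines the step functions
\begin{align*}
F_j^u(m)&=F_j(u,P_{W_j}m,\alpha_jm),\qquad u\in V_j,\\
F_{j,R}(m)&=R^{-k_j}F_j\big(R^{-1}P_{V_j}(m-\pi_jz),P_{W_j}m,\alpha_jm\big).
\end{align*}
For $v\in V$ write $\vec F^v=(F_j^{\pi_jv})_j$. Write $\vec F_R=(F_{j,R})_j$, and for $y\in W$ put
\[ I(\vec F,y)=\int_{K_y}\mc M_V(\Pi\vec F^v)\,dv,\qquad N_j(\vec F)=\int_{V_j}\mc M_{V_j}(F_j^u)\,du. \]
\end{definition}

Since the common kernel of the $\bar\pi_j$ is trivial, $\Pi\vec F^v$ and $\Pi\vec F_R$ vanish outside the slab $|P_Wx-z|\le CH$.

To treat general and Diophantine data together, we say that a number is \emph{$H$-large} if it exceeds a suitable threshold $\ell_0(H)$, where the function $\ell_0$ depends only on $\vec\pi$, $\vec p$ and $\vec\alpha$. Each statement which uses this term includes the claim that $\ell_0(H)=H^C$ suffices when $\vec\pi$ is Diophantine and $\vec\alpha$ has entries in $\F$.

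\begin{lemma}\label{means}
The means in \eqref{qpdef} exist. If $R$ is $H$-large, then for every $H$-profile $\vec F$ and every $y\in W$,
\begin{equation}\label{twoscale}
\Big|R^{-\kappa}\int_{RK_y+W}\Pi\vec F_R-I(\vec F,y)\Big|\lesssim\frac1H,\qquad\big|\,\|F_{j,R}\|_1-N_j(\vec F)\big|\lesssim\frac1H.
\end{equation}
Every ball in $\R^n$ of $H$-large radius contains a point $t$ with $\|\pi_jt\|_\T\le1/H$ for all $j$.
\end{lemma}

\begin{proof}
Define $\beta:\R^n\to\R^D$ by $\beta x=(\pi_jx,\alpha_j\pi_jx)_j$. Let $U$ be $V$ or $\R^n$, and let $G$ be the closure of $\beta U$ in $\T^D$, with its Haar probability measure. There is a function $\omega(\ell)\to0$ such that
\begin{equation}\label{weyl}
\Big|\frac1{|Q|}\int_Q\phi(\beta v)\,dv-\int_G\phi\Big|\le\omega(\ell)\|\phi\|_{C^{0,p_*}(\T^D)}
\end{equation}
for all cubes $Q\subset U$ of side at least $\ell$. Indeed, if the H\"older norm is $1$, then $\phi$ is uniformly within $O(N^{-c})$ of its Fej\'er mean of order $N$. A character $\nu\in\Z^D$ with $\nu\perp\beta U$ contributes equally to the two averages. Any other character has integral zero on $G$ and average $O(\ell^{-1}|P_U\beta^*\nu|^{-1})$ on $Q$. This proves \eqref{weyl}. In the Diophantine case, testing on a basis of $U$ in $\F^n$ gives $|P_U\beta^*\nu|\gtrsim|\nu|^{-C}$ for these characters. Then $\omega(\ell)\lesssim N^{-c}+N^C/\ell$ for every $N$, so $\omega$ decays like a power of $\ell$.

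Let $f_j$ be as in \eqref{qpf}, with $F_j$ bounded by $H$, $H$-Lipschitz, and supported where $|w-\bar\pi_jz|\le H$. Fix $w\in W$. For $v\in V$, let $y_j=\pi_j(v+w)+a_j$, and let $s_j\in[0,1)^{n_j}$ be its fractional part. Then
\[ f_j(y_j)=F_j(P_{W_j}y_j-P_{W_j}s_j,\ \alpha_jy_j-\alpha_js_j), \]
and $P_{W_j}y_j$ does not depend on $v$. Thus $\Pi\vec f(v+w)=\phi_w(\beta v)$ for a function $\phi_w$ on $\T^D$ which can be discontinuous only where a coordinate of some $s_j$ vanishes. Multiply $\phi_w$ by a Lipschitz cutoff which vanishes when such a coordinate is within $\delta/2$ of $\Z$, and equals $1$ when none is within $\delta$ of $\Z$. The product has H\"older norm at most $(H/\delta)^C$, and $\Pi\vec f$ has been changed only on $E_\delta$. Now apply \eqref{weyl} and integrate over $|w-z|\le CH$. For cubes $Q\subset V$ of side at least $\ell\ge1$, we find that $|Q|^{-1}\int_{Q+W}\Pi\vec f$ differs from a number independent of $Q$ by at most
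\[ H^C\delta+(H/\delta)^C\omega(\ell). \]
By the Cauchy criterion, $\mc M_V(\Pi\vec f)$ exists. Taking $\delta$ to be a large negative power of $H$, we see that cubes of $H$-large side compute it with error at most $H^{-n-1}$. The same argument on $\R^{n_j}$, with the identity map and the subspace $V_j$, applies to $\mc M_{V_j}(f_j)$.

To prove \eqref{twoscale}, tile $V$ by cubes $Q$ of side $\sqrt R$. If $x\in Q+W$, $|P_Wx-z|\le CH$ and $v\in R^{-1}Q$, then
\[ R^{-1}P_{V_j}(\lfloor\pi_jx+a_j\rfloor-\pi_jz)=\pi_jv+O(HR^{-1/2}). \]
Hence $R^{\sum p_jk_j}\Pi\vec F_R(x)=\Pi\vec F^v(x)+O(H^CR^{-p_*/2})$. Integrate in $x$, use the preceding paragraph, average over $v\in R^{-1}Q$, and sum over the cubes contained in $RK_y$. The cubes which meet the boundary of the convex set $RK_y$ contribute $O(H^CR^{-1/2})$ to both terms of \eqref{twoscale}. This gives the first estimate, and the second follows in the same way by tiling $V_j$.

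For the last assertion, use \eqref{weyl} with $U=\R^n$ and $\phi(s)=\prod_{i=1}^D(1-H\|s_i\|_\T)_+$. The Fourier coefficients of $\phi$ are nonnegative and summable, so $\int_G\phi\ge\hat\phi(0)=H^{-D}$. Therefore $\phi\circ\beta$ cannot vanish identically on a cube of $H$-large side.
\end{proof}

Let $A_H$ be the supremum of $I(\vec F,y)$ over all $y\in W$ and all $H$-profiles, with any center, satisfying $N_j(\vec F)\le1$ for each $j$. Let $\Bqp^{\vec\alpha}$ be the supremum \eqref{qpdef} restricted to our fixed $\vec\alpha$.

\begin{prop}\label{low}
If $R$ is $H$-large, then
\[ R^{-\kappa}\,\uBL(RK)\ge A_H-C/H. \]
As $H\to\infty$, $A_H$ increases to $\Bloc\cdot\Bqp^{\vec\alpha}$, which is finite.
\end{prop}

\begin{proof}
Let $\vec F$ and $y$ be as in the definition of $A_H$, with center $z$, and let $R'=(1-2/H)R$. By Lemma \ref{means} there is $t$ within $R/H$ of $R'y-z$ such that $\|\pi_jt\|_\T\le1/H$ for all $j$. Put
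\[ \Omega=\{x:P_Vx\in R'K_y,\ |P_Wx-z|\le CH\},\qquad f_j=F_{j,R'}(\,\cdot-[\pi_jt]). \]
We may assume that $CH\le R/H$, and then $\Omega+t\subset RK$. Outside $E_{1/H}$ we have $\Pi\vec f(x+t)=\Pi\vec F_{R'}(x)$. By \eqref{edge} and \eqref{twoscale},
\[ \int_{RK}\Pi\vec f\ge (R')^\kappa\big(I(\vec F,y)-C/H\big),\qquad\|f_j\|_1\le1+C/H. \]
Since $\uBL(RK)\lesssim R^\kappa$, the first claim follows, and $A_H$ is bounded.

Profiles of the form $g_j(u)F_j(w,s)$ give $\sup_HA_H\ge\Bloc\Bqp^{\vec\alpha}$. Here we use that compactly supported Lipschitz functions suffice in \eqref{locdef}, because the integral there is continuous on $L^1$, as in the proof of \eqref{cont}. In particular $\Bqp^{\vec\alpha}<\infty$. Conversely, by homogeneity,
\[ \mc M_V(\Pi\vec F^v)\le\Bqp^{\vec\alpha}\prod_jg_j(\pi_jv)^{p_j},\qquad\text{where }g_j(u)=\mc M_{V_j}(F_j^u). \]
Integration over $K_y$ gives $A_H\le\Bloc\Bqp^{\vec\alpha}$.
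\end{proof}

Since $\vec\alpha$ was arbitrary, we have proved that
\begin{equation}\label{liminf}
\liminf_{R\to\infty}R^{-\kappa}\,\uBL(RK)\ge\Bloc\cdot\Bqp.
\end{equation}

\section{Upper bound for $\uBL(\vec\pi,\vec p,R)$}\label{upper}

The matching upper bound comes from the following proposition, which says that profiles of polynomial complexity are nearly extremal.

\begin{prop}\label{tech}
There is a tuple $\vec\alpha$ with entries in $\F$, depending only on $(\vec\pi,\vec p)$, and a constant $C_0\ge1$ with the following property. Let $\e>0$ be sufficiently small, $H=\e^{-C_0}$, $R\ge H$ and $R'=(1+2\e)R$. Then there is an $H$-profile $\vec F$ with $\|F_{j,R'}\|_1\le1$ for all $j$ and
\[ \int_{(1+\e)RK}\Pi\vec F_{R'}\ge\uBL(RK)-C\e R^\kappa. \]
\end{prop}

We deduce the theorem before proving the proposition.

\begin{proof}[Proof of Theorem \ref{main}]
Take $\vec\alpha$, $H$ and $\vec F$ from Proposition \ref{tech}, with $R$ now $H$-large. Let $z$ be the center of $\vec F$ and let $y=z/R'$. We may assume that $CH\le\e R$. If $x\in(1+\e)RK$ and $\Pi\vec F_{R'}(x)\ne0$, then $|P_Wx-z|\le\e R$. So $P_Vx+z\in R'K$, that is, $x\in R'K_y+W$. By \eqref{twoscale},
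\[ \uBL(RK)\le(R')^\kappa I(\vec F,y)+C\e R^\kappa,\qquad N_j(\vec F)\le1+C/H. \]
Dividing each $F_j$ by $1+C/H$ shows that $I(\vec F,y)\le A_H+C/H$. Together with Proposition \ref{low}, this gives
\[ |R^{-\kappa}\,\uBL(RK)-A_H|\lesssim\e\qquad\text{for all $H$-large }R. \]
Hence $R^{-\kappa}\uBL(RK)$ converges to $A=\lim A_H=\Bloc\Bqp^{\vec\alpha}$, and \eqref{liminf} forces $\Bqp^{\vec\alpha}=\Bqp$. Both factors are clearly positive. Letting $R\to\infty$ in the last display gives $|A-A_H|\lesssim\e$. Therefore
\[ |R^{-\kappa}\,\uBL(RK)-A|\lesssim\e\qquad\text{for all }R\ge\ell_0(\e^{-C_0}), \]
uniformly in $\vec a$. In the Diophantine case $\ell_0$ is a power, so we may take $\e=R^{-c}$.
\end{proof}

The proof of Proposition \ref{tech} needs three lemmas. The first two confine the problem to a slab parallel to $V$.

For a positive definite map $A$ on a Euclidean space, let $\g_A$ be the probability density proportional to $e^{-\langle Ax,x\rangle}$. We use the regularized form of Lieb's theorem due to BCCT \cite[Corollary 8.15]{BCCT}; see \cite{BN} for the version with a gaussian weight. Let $L_j:X\to X_j$ be linear surjections of Euclidean spaces, and let $G_j$ be positive definite on $X_j$. Let $\sigma\ge0$, and if $\sigma=0$ assume that $\bigcap_j\ker L_j=\{0\}$. Then
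\begin{equation}\label{Lieb}
\begin{split}
\sup_{\vec\mu}\int_Xe^{-\sigma|x|^2}&\prod_j(\mu_j*\g_{G_j})(L_jx)^{p_j}dx\\
&=\sup_{0<A_j\le G_j}\int_Xe^{-\sigma|x|^2}\prod_j\g_{A_j}(L_jx)^{p_j}dx,
\end{split}
\end{equation}
where the $\mu_j$ range over probability measures. Up to a factor depending only on $\vec p$ and the dimensions, the last integral equals
\begin{equation}\label{det}
\prod_j(\det A_j)^{p_j/2}\,\det\Big(\sigma I+\sum_jp_jL_j^*A_jL_j\Big)^{-1/2}.
\end{equation}

\begin{lemma}\label{gauss}
For $0<\e<\frac12$ there are maps $A_j$ on $W_j$ with $\e^CI\le A_j\le I$ such that, for every $s>0$, the gaussians $\g_j=\g_{s^{-2}A_j}$ satisfy
\[ \int_W\prod_j(\mu_j*\g_j)(\bar\pi_jw)^{p_j}dw\le(1+\e)\int_W\prod_j\g_j(\bar\pi_jw)^{p_j}dw \]
for all positive measures $\mu_j$ of mass at most $1$.
\end{lemma}

\begin{proof}
By scaling we may take $s=1$. Let $G(T)$ be the supremum of $\int_W\prod_j(\g_{A_j}\circ\bar\pi_j)^{p_j}$ over $T^{-1}I\le A_j\le I$. Each such $\g_{A_j}$ is dominated by a step function on $W_j$ with integral $O(1)$. So \eqref{quot} and \eqref{Mal} show that $G(T)$ increases to a finite limit $G(\infty)$. By \eqref{det}, the function $G(\infty)-G(T)$ is definable in the real field expanded by the power functions $x\mapsto x^r$, $r\in\R$. Miller \cite{Miller} proved that every function of one variable definable in this structure is either eventually zero or asymptotic at infinity to a nonzero multiple of a power. Hence $G(\infty)-G(T)\lesssim T^{-c}$. Choose $T=\e^{-C}$ with $G(\infty)\le(1+\e)G(T)$, and let $\vec A$ attain $G(T)$. Each $\mu_j*\g_{A_j}$ is the convolution of $\g_I$ with a measure of mass at most $1$. So by \eqref{Lieb} the left side in the lemma is at most $G(\infty)$.
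\end{proof}

\begin{lemma}\label{slab}
For small $\e>0$ there is $L\in[1,\e^{-C}]$ such that, for all $R\ge1$,
\[ \uBL(RK)\le(1+C\e)\sup_{z\in W}\uBL(\Omega_z),\qquad\Omega_z=\{x\in RK:|P_Wx-z|\le L\}. \]
\end{lemma}

\begin{proof}
Take $T^{-1}I\le A_j\le I$ from Lemma \ref{gauss}, with $T=\e^{-C}$, and let $s=T\e^{-2}$ and $L=sT/\e$. The function $\Gamma=\prod_j(\g_j\circ\bar\pi_j)^{p_j}$ is a multiple of a gaussian with covariance $O(s^2T)$. So all but a proportion $O(\e)$ of its integral comes from $|w|\le L$. On the ball of radius $CL$ in $W_j$ we have $|\nabla\log\g_j|\lesssim L/s^2=\e$.

Given step functions with $\|f_j\|_1\le1$, define
\[ f_{j,z}(m)=f_j(m)\g_j(\bar\pi_jz-P_{W_j}m),\qquad \mu_j=\sum_mf_j(m)\delta_{P_{W_j}m}. \]
Then $\|f_{j,z}\|_1=(\mu_j*\g_j)(\bar\pi_jz)$. By the gradient bound, $\Pi\vec f(x)\Gamma(z-P_Wx)\le(1+C\e)\Pi\vec f_z(x)$ for $x\in\Omega_z$. Therefore
\begin{align*}
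(1-C\e)\int_W\Gamma\int_{RK}\Pi\vec f&\le\int_W\int_{\Omega_z}\Pi\vec f(x)\Gamma(z-P_Wx)\,dx\,dz\\
&\le(1+C\e)\sup_z\uBL(\Omega_z)\int_W\prod_j(\mu_j*\g_j)(\bar\pi_jz)^{p_j}dz.
\end{align*}
Lemma \ref{gauss} bounds the last integral by $(1+\e)\int_W\Gamma$.
\end{proof}

The third lemma gives a way of averaging the inputs in all the directions of $V$ without any loss. It relies on the minimality of $V$.

\begin{lemma}\label{average}
There are a finite set $B\subset V\cap\F^n$ whose affine span is $V$, and strictly positive probability weights $\zeta$ on $B$ and $g_j$ on $\pi_jB$, such that
\begin{equation}\label{ball}
\sum_{b\in B}\zeta(b)\prod_j\phi_j(\pi_jb)^{p_j}\le\prod_j\Big(\sum_{b\in\pi_jB}g_j(b)\phi_j(b)\Big)^{p_j}
\end{equation}
for all functions $\phi_j:\pi_jB\to[0,\infty)$.
\end{lemma}

\begin{proof}
We may assume $V\ne\{0\}$. For a nonempty finite set $B_0\subset V$, choose probability weights $g_j$ on $\pi_jB_0$ which maximize
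\[ Z=\sum_{b\in B_0}\prod_jg_j(\pi_jb)^{p_j}. \]
Let $\zeta(b)=Z^{-1}\prod_jg_j(\pi_jb)^{p_j}$, and let $B$ be the support of $\zeta$. By maximality, the support of $g_j$ is exactly $\pi_jB$. Comparing $g_j$ with the normalization of $g_j\phi_j$ gives \eqref{ball}. It remains to choose $B_0\subset V\cap\F^n$ so that $B$ affinely spans $V$.

\emph{Step 1: a rational model for $V$.} For a finite-dimensional $\Q$-linear subspace $U\subset V\cap\F^n$, let
\[ \Delta_\Q(U)=\dim_\Q U-\sum_jp_j\dim_\Q\pi_jU. \]
Call $U$ \emph{strict} if $\Delta_\Q(U')<\Delta_\Q(U)$ for all $\Q$-subspaces $U'\subsetneq U$. We claim that some strict $U$ spans $V$ over $\R$.

Choose bases of $V$ and of the $V_j$ with entries in $\F$, and use them as coordinates. The matrices of the maps $\pi_j:V\to V_j$ then have entries in $\F$. Let $S_N\subset\F$ be the $\Q$-span of all products of at most $N$ of these entries, including the empty product. The sequence $s_N=\dim_\Q S_N$ is nondecreasing and grows at most polynomially. Let $U_N$ be the smallest maximizer of $\Delta_\Q$ among the $\Q$-subspaces of $(S_N)^k$. It is strict. Since $\pi_j$ maps $(S_N)^k$ into $(S_{N+1})^{k_j}$,
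\begin{equation}\label{F1}
\Delta_\Q(U_N)\ge s_Nk-s_{N+1}\sum_jp_jk_j.
\end{equation}

Every strict $U\subset(S_N)^k$ lies in $U_N$, because \eqref{super} gives $\Delta_\Q(U\cap U_N)\ge\Delta_\Q(U)$. Multiplication by a nonzero element of $\F$ preserves strictness, so $\xi U_N\subset U_{N+N'}$ for all $\xi\in S_{N'}$. In particular the real spans of the $U_N$ increase, and they equal a fixed subspace $V'\le V$ for $N\ge N_0$. Let $N\ge N_0$. Some projection onto $\dim V'$ of the coordinates is injective on $V'$, so $\dim_\Q U_N\le s_N\dim V'$. Also, $\pi_jU_{N_0}$ contains a real basis of $\pi_jV'$, and $\pi_jU_N$ contains all combinations of this basis with coefficients in $S_{N-N_0}$. Thus
\begin{equation}\label{F2}
\Delta_\Q(U_N)\le s_N\dim V'-s_{N-N_0}\sum_jp_j\dim\pi_jV'.
\end{equation}
Polynomial growth implies that $s_{N+1}/s_{N-N_0}\to1$ along a subsequence. Dividing \eqref{F1} and \eqref{F2} by $s_N$, we obtain $\Delta(V')\ge\Delta(V)$. Hence $V'=V$, and $U=U_{N_0}$ proves the claim.

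\emph{Step 2: the choice of $B_0$.} Identify $U$ with $\Q^r$ and $\pi_jU$ with $\Q^{r_j}$, in such a way that $\pi_j|_U$ becomes an integer matrix $L_j$. Apply Lemma \ref{subspace} to the real maps $L_j:\R^r\to\R^{r_j}$. Their smallest maximizer is a rational subspace, and since $U$ is strict, it must be all of $\R^r$. Let $\tau>0$ be given by that lemma.

Take $B_0=\Z^r\cap[-N,N]^r\subset U$. Uniform weights show that $Z\gtrsim N^{r-\sum p_jr_j}$. On the other hand, apply \eqref{Mal} with the exponents $(1+\tau)p_j$ to the step functions $g_j^\sharp$ from the proof of Lemma \ref{basic}. This gives
\[ \sum_{b\in B_0}\prod_jg_j(L_jb)^{(1+\tau)p_j}\lesssim N^{r-(1+\tau)\sum p_jr_j}. \]
Consequently $\sum_b\zeta(b)^{1+\tau}\lesssim N^{-\tau r}$, and H\"older's inequality gives $\#B\gtrsim N^r$. An affine hyperplane contains at most $(2N+1)^{r-1}$ points of $B_0$. So for large $N$ the set $B$ affinely spans $U$ over $\Q$, and therefore affinely spans $V$ over $\R$.
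\end{proof}

\begin{proof}[Proof of Proposition \ref{tech}]
We first define $\vec\alpha$. Fix $B$, $\zeta$ and $g_j$ from Lemma \ref{average}, and let $\Xi\subset\F$ be the finite set of all coordinates of all points of the sets $\pi_jB$. For each $j$, choose an affine basis $b_{j,0},\ldots,b_{j,k_j}\in\pi_jB$ of $V_j$. Define linear functionals $t_{j,i}$ on $\R^{n_j}$, and then $\alpha_j$, by
\[ P_{V_j}y=\sum_{i=1}^{k_j}t_{j,i}(y)(b_{j,i}-b_{j,0}),\qquad\alpha_jy=\big(\xi\,t_{j,i}(y)\big)_{\xi\in\Xi,\ 1\le i\le k_j}. \]
These maps have entries in $\F$.

By Lemma \ref{slab}, there are $z\in W$ and step functions with $\|f_j\|_1\le1$ such that
\begin{equation}\label{near}
\int_\Omega\Pi\vec f\ge\uBL(RK)-C\e R^\kappa,
\end{equation}
where $\Omega=\Omega_z$. Taking $C_0$ large, we have $L\le R$. After discarding the values which do not affect the integral, we may assume that $f_j$ is supported on the lattice points with
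\begin{equation}\label{supp}
|P_{V_j}(m-\pi_jz)|\le CR,\qquad|P_{W_j}m-\bar\pi_jz|\le CL.
\end{equation}
There are $O(L^nR^{k_j})$ such points. We will modify $\vec f$ and $\Omega$ several times, keeping $\|f_j\|_1\le1$ and changing only the constants in \eqref{near} and \eqref{supp}.

\emph{Step 1: removing large values.} Let $\tau$ be as in Lemma \ref{subspace}. For fixed $w\in W$, the function $u\mapsto f_j(u+\pi_jw+a_j)$ on $V_j$ is dominated by a step function on $V_j$ with integral $O(1)$. Suppose $k_i>0$. Apply \eqref{Mal} on $V$ with $p_i$ raised to $(1+\tau)p_i$, and then integrate over $|w-z|\le L$. We get
\[ \int_\Omega\big(R^{k_i}f_i(\pi_ix+a_i)\big)^{\tau p_i}\,\Pi\vec f(x)\,dx\lesssim L^nR^\kappa. \]
Let $M=(L^n/\e)^{1/(\tau p_*)}$. The set where $f_i(\pi_ix+a_i)>MR^{-k_i}$ then contributes $O(\e R^\kappa)$ to \eqref{near}. So we may assume that $f_j\le MR^{-k_j}$ for all $j$; this is automatic when $k_j=0$. In particular
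\[ \mc E(\vec f):=\sum_jR^{k_j}\|f_j\|_2^2\le JM. \]

\emph{Step 2: averaging over approximate periods.} Set
\[ \eta=\e^{1/p_*}L^{-n/2},\qquad N=JM\eta^{-2},\qquad\delta=c\e/N, \]
where $c$ is small. Note that $\delta\ge\e^C$. Consider the Bohr set
\[ \mc T=\{t\in\R:|t|\le\delta R,\ \|t\xi\|_\T\le\delta\text{ for all }\xi\in\Xi\}. \]
For $t\in\mc T$ define the step functions
\[ \mc S_tf_j=\sum_{b\in\pi_jB}g_j(b)f_j(\,\cdot-[tb]), \]
which have the same integrals as the $f_j$. By \eqref{ball}, for every $x$,
\[ \sum_{b\in B}\zeta(b)\,\Pi\vec f(x-tb)\le\prod_j\Big(\sum_{b\in\pi_jB}g_j(b)f_j(\pi_jx+a_j-tb)\Big)^{p_j}. \]
The right side equals $\Pi(\mc S_t\vec f)(x)$ outside $E_\delta$, and it is at most $\Pi(\mc S_t\vec f^{\,\sharp})(x)$ everywhere. Integrate over $\Omega+tB$ and use \eqref{edge}. For any $\Omega$ of diameter $O(R)$ we obtain
\begin{equation}\label{mono}
\int_{\Omega+tB}\Pi(\mc S_t\vec f)\ge\int_\Omega\Pi\vec f-C\delta R^\kappa.
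\end{equation}

We now run an energy decrement argument of the kind used in additive combinatorics. As long as some $t\in\mc T$ satisfies $\mc E(\mc S_t\vec f)<\mc E(\vec f)-\eta^2$, replace $\vec f$ by $\mc S_t\vec f$ and $\Omega$ by $\Omega+tB$. The process stops after at most $N$ steps. The points of $\Omega$ move by at most $CN\delta R\le\e R$ in total, so $\Omega\subset(1+\e)RK$ throughout. By \eqref{mono}, the total loss in \eqref{near} is $O(\e R^\kappa)$. The support of $f_j$ moves by $O(N\delta R)$ in the directions of $V_j$ and by $O(N\delta)$ in those of $W_j$, so \eqref{supp} is preserved.

Let $\vec f$ denote the final tuple. We have the identity
\[ \|f_j\|_2^2-\|\mc S_tf_j\|_2^2=\frac12\sum_{b,b'\in\pi_jB}g_j(b)g_j(b')\|f_j(\,\cdot-[tb])-f_j(\,\cdot-[tb'])\|_2^2, \]
and the left side is at most $\eta^2R^{-k_j}$ for every $t\in\mc T$. By \eqref{supp} and the Cauchy-Schwarz inequality,
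\begin{equation}\label{inv}
\|f_j(\,\cdot-[tb])-f_j(\,\cdot-[tb'])\|_1\lesssim\eta L^{n/2}=\e^{1/p_*}
\end{equation}
for all $t\in\mc T$ and $b,b'\in\pi_jB$.

\emph{Step 3: the profile.} Let $\iota_j:\Z^{n_j}\to V_j\times W_j\times\T^{d_j}$ be the homomorphism
\[ \iota_jm=(P_{V_j}m/R',\ P_{W_j}m,\ \alpha_jm). \]
Suppose that $\iota_jm$ is within $c\delta$ of $0$. Then each $t_i=t_{j,i}(m)$ belongs to $\mc T$, by the definition of $\alpha_j$. The integer point $\sum_i([t_ib_{j,i}]-[t_ib_{j,0}])$ is within $C\delta<1$ of $m$, so it equals $m$. Using \eqref{inv} $k_j$ times, we conclude that
\begin{equation}\label{inv2}
\|f_j(\,\cdot-m)-f_j\|_1\lesssim\e^{1/p_*}.
\end{equation}

Let $\Theta_j=(1-\operatorname{dist}(\,\cdot,0)/(c\delta))_+$ on $V_j\times W_j\times\T^{d_j}$, and let $Z_j=\sum_m\Theta_j(\iota_jm)$. There are $\gtrsim R^{k_j}$ lattice points with $|P_{V_j}m|\le R$ and $|P_{W_j}m|\le\sqrt n$, and $\iota_j$ maps them into a fixed compact set. By pigeonholing, $\gtrsim\delta^CR^{k_j}$ of them are mapped into one set of diameter $c\delta/2$. Subtracting one of these points from the others shows that $Z_j\gtrsim\delta^CR^{k_j}$. Define
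\[ F_j(u,w,s)=\frac{(R')^{k_j}}{Z_j}\sum_mf_j(m)\,\Theta_j\big((u+P_{V_j}\pi_jz/R',w,s)-\iota_jm\big). \]
The supremum and the Lipschitz constant of $F_j$ are $O(\delta^{-C})$. By \eqref{supp}, $\vec F$ is an $H$-profile centered at $z$ if $C_0$ is large enough. Moreover,
\[ F_{j,R'}=\frac1{Z_j}\sum_m\Theta_j(\iota_jm)f_j(\,\cdot-m) \]
is an average of translates to which \eqref{inv2} applies. Hence $\|F_{j,R'}\|_1\le1$ and $\|F_{j,R'}-f_j\|_1\lesssim\e^{1/p_*}$. The proposition now follows from \eqref{cont} and \eqref{near}.
\end{proof}

\section{Some evaluations of the leading constant}\label{examples}

Suppose first that $\Delta(\R^n)=\kappa$, so that $\dim W=\sum_jp_j\dim W_j$. We claim that, for every $\vec a$,
\begin{equation}\label{critical}
\Bqp(\vec a)=\BL\big((\bar\pi_j)_j,\vec p\big),
\end{equation}
where the right side is $1$ if $W=\{0\}$. Integrating first over $V$ and then over $W$ gives $\uBL(RK)\le R^\kappa\,\Bloc\,\BL((\bar\pi_j)_j,\vec p)$, and so Theorem \ref{main} gives one inequality. For the other, take $f_j(m)=g_j(P_{W_j}m/s)$ in \eqref{qpdef}, with $g_j$ Lipschitz and compactly supported, normalize, and let $s\to\infty$.

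\begin{proof}[Proof of Theorem \ref{example}]
The only maximizer is $V=\ker\pi_2$, and $\kappa=\frac12$. By monotonicity, it suffices to compute the limit along integers $R>1/(1-\theta)$. The integral in \eqref{Cdef} is linear in $f_2$, so we may take $f_2$ to be the indicator function of a unit interval. The Cauchy-Schwarz inequality then identifies the best $f_1$, and
\[ \uBL(\vec\pi,\vec p,R)^2=\max_{l\in\Z}\sum_Q\big|Q\cap\{l\le y-\theta x<l+1\}\big|^2, \]
where $Q$ runs over the lattice squares in $[-R,R]^2$. The strips are integer vertical translates of each other. For $|x|\le R$, the strip with $l=0$ stays inside $[-R,R]^2$, so it gives the maximum. Put $\Lambda(s)=(1-|s|)_+$ and $h(s)=\int_0^1\Lambda(s+\theta t)\,dt$. This strip meets $[i,i+1)\times[m,m+1)$ in area $h(i\theta-m)$, so
\[ D(\theta,R):=R^{-1}\,\uBL(\vec\pi,\vec p,R)^2=\frac1R\sum_{i=-R}^{R-1}\sum_{m\in\Z}h(i\theta-m)^2. \]

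For $|s|\le1$ we have $\Lambda*\Lambda(s)=\frac23-s^2+\frac12|s|^3$. If $\theta$ is irrational, equidistribution shows that $D(\theta,R)$ tends to
\[ D_0(\theta):=2\int h^2=2\int_0^1\!\!\int_0^1\Lambda*\Lambda(\theta(t-t'))\,dt\,dt'=\frac43-\frac{\theta^2}3+\frac{\theta^3}{10}. \]
If $\theta$ has denominator $q$, the limit is $2q^{-1}\sum_{i\in\Z}h(i/q)^2$. The function $h$ is $C^1$, and
\[ h''=\theta^{-1}\big(1_{[-1-\theta,-1]}-2\cdot1_{[-\theta,0]}+1_{[1-\theta,1]}\big). \]
So $h^2$ is $C^1$ and is a polynomial of degree at most four between consecutive points of $q^{-1}\Z$, with third derivative $6h'h''$. The Euler-Maclaurin formula on these intervals leaves only the jumps of the third derivative:
\[ \frac1q\sum_ih(i/q)^2-\int h^2=\frac6{720q^4}\int h'\,d(h'')=-\frac1{120q^4}\int(h'')^2=-\frac1{20\,\theta q^4}. \]
This proves the formula.

For $N\ge1$, let $\mc O_N$ be the set of $\theta\in(0,1)$ such that $D_0(\theta)-D(\theta,R)>N\eta(R)$ for some integer $R>\max(N,1/(1-\theta))$. It is open, and by the formula it contains every rational number in $(0,1)$. By Baire's theorem, $\bigcap_N\mc O_N$ contains an irrational $\theta$. For this $\theta$ the error is not $O(\eta(R))$.
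\end{proof}

\section{Sharp stability of $\uBL(\vec\pi,\vec p,R)$}\label{stability}

To prove Theorem \ref{stab}, we pass from the cube to a gaussian weight and then back to a much smaller cube. For a weight $\chi\ge0$ on $\R^n$, write $\chi_\lambda=\chi(\cdot/\lambda)$ and
\[ \mc B(\vec\pi',\chi)=\sup_{\vec a,\vec f}\int_{\R^n}\chi(x)\prod_jf_j(\pi_j'x+a_j)^{p_j}dx, \]
where the supremum is over all shifts and all step functions with $\|f_j\|_1\le1$. Let $\Bloc(\chi)$ be defined by \eqref{locdef}, for the unperturbed maps, with the weight $\chi(v+y)$ on $V$ in place of the indicator function of $K_y$. Both quantities are invariant under translation of $\chi$, and $\Bloc(\chi_\lambda)=\lambda^\kappa\Bloc(\chi)$. Summing over unit cubes shows that $\Bloc(e^{-|x|^2})<\infty$.

\begin{lemma}\label{compare}
Let $\chi,\psi$ be the weights $1_K$ and $e^{-|x|^2}$, in either order, and let $\e>0$ be small. There are $r_0$ and $\lambda_0$ such that for each $\lambda\ge\lambda_0$ there is $\nu>0$ with
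\[ \frac{\mc B(\vec\pi',\chi_{\lambda r})}{(\lambda r)^\kappa\Bloc(\chi)}\le(1+C\e)\frac{\mc B(\vec\pi',\psi_r)}{r^\kappa\Bloc(\psi)} \]
whenever $r\ge r_0$ and $\|\vec\pi'-\vec\pi\|<\nu$. If $\chi$ is the gaussian, then $\nu$ can be taken independent of $\lambda$.
\end{lemma}

\begin{proof}
Choose $y\in W$ and probability densities $h_j$ on $V_j$ which attain $\Bloc(\psi)$ up to a factor $1-\e$. By continuity in $L^1$, we may take each $h_j$ to be the convolution of a probability measure with a narrow gaussian. If $\psi=1_K$, we may also assume that $V+y$ meets the interior of $K$, since $tK_y\subset K_{ty}$ for $0<t<1$. In either case $\psi$ is continuous at almost every point of $V+y$. Translate $\psi$ so that $y=0$.

Let $\g_j$ be the gaussians of Lemma \ref{gauss}, let $g_j=h_j\otimes\g_j$ on $V_j\oplus W_j$, and let $\Gamma_0=\int_W\prod_j(\g_j\circ\bar\pi_j)^{p_j}$. As $s\to0$, the functions $\Gamma_0^{-1}\prod_j(\g_j\circ\bar\pi_j)^{p_j}$ form an approximate identity on $W$. By Fatou's lemma we can fix $s$ small, and then $\rho$ large, so that
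\begin{equation}\label{mass}
\int_{|x|\le\rho}\psi(x)\prod_jg_j(\pi_j'x)^{p_j}dx\ge(1-2\e)\,\Gamma_0\Bloc(\psi)
\end{equation}
for all $\vec\pi'$ near $\vec\pi$. The reflection $\check g_j=g_j(-\,\cdot)$ is the convolution of a probability measure with a gaussian $\g_{G_j}$, which is the tensor product of a gaussian on $V_j$ with $\g_j$. Set
\[ Y(\vec\pi',\lambda)=\sup_{\vec\mu}\int_{\R^n}\chi_\lambda(x)\prod_j(\mu_j*\g_{G_j})(\pi_j'x)^{p_j}dx, \]
the supremum being over probability measures. For $\vec\pi'=\vec\pi$, integrate first over $V$, and then apply Lemma \ref{gauss} to the marginals on the $W_j$. This gives
\begin{equation}\label{fub}
Y(\vec\pi,\lambda)\le(1+\e)\lambda^\kappa\,\Gamma_0\Bloc(\chi).
\end{equation}

We claim that $Y(\vec\pi',\lambda)\le(1+\e)Y(\vec\pi,\lambda)$ for $\vec\pi'$ near $\vec\pi$, and that this is uniform in $\lambda$ when $\chi$ is the gaussian. For $\chi=1_K$ and fixed $\lambda$, it holds because the functions $\mu_j*\g_{G_j}$ are uniformly bounded and uniformly Lipschitz. For the gaussian we use \eqref{Lieb} and an argument of Bennett, Bez, Cowling, and Flock \cite{BBCF}. Write $A_j=G_j^{1/2}O_j^*D_jO_jG_j^{1/2}$, with $O_j$ orthogonal and $0<D_j\le I$ diagonal. By the Cauchy-Binet formula,
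\[ \det\Big(\lambda^{-2}I+\sum_jp_j(\pi_j')^*A_j\pi_j'\Big) \]
is a polynomial in $\lambda^{-2}$ and the entries of the $D_j$. Its finitely many coefficients are nonnegative continuous functions of $(\vec\pi',\vec O)$. Suppose that the claim fails along a sequence $\vec\pi^i\to\vec\pi$, with witnesses $\lambda_i$, $\vec D^i$, $\vec O^i$. We may assume that $\vec O^i\to\vec O$. Each coefficient at $(\vec\pi^i,\vec O^i)$ is at least $1-o(1)$ times its value at $(\vec\pi,\vec O)$, trivially so if that value is zero. Since $\det A_j$ does not depend on $O_j$, the integral of the $i$th witness is at most $(1+o(1))Y(\vec\pi,\lambda_i)$. This contradiction proves the claim.

Let $\mc B_r$ be defined like $\mc B$, but with inputs which are constant on the cubes of an arbitrary translate of the grid $r^{-1}\Z^{n_j}$. Scaling gives
\[ \mc B(\vec\pi',\chi_{\lambda r})/\mc B(\vec\pi',\psi_r)=\mc B_r(\vec\pi',\chi_\lambda)/\mc B_r(\vec\pi',\psi). \]
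Let $f_j$ be such inputs, with $\|f_j\|_1=1$. The $g_j$ are positive and continuous. So if $r\ge r_0$, they vary by a factor at most $1+\e$ on each cube of side $1/r$ in the ball of radius $C\rho$. For $x'\in\R^n$, multiply $f_j$ on each of its cubes by the infimum of $g_j(\,\cdot-\pi_j'x')$ on that cube. The result is an admissible input with integral at most $(f_j*\check g_j)(\pi_j'x')$. Hence
\begin{multline*}
\int_{|x-x'|\le\rho}\psi(x-x')\prod_j\big(f_j(\pi_j'x)g_j(\pi_j'(x-x'))\big)^{p_j}dx\\
\le(1+C\e)\,\mc B_r(\vec\pi',\psi)\prod_j(f_j*\check g_j)(\pi_j'x')^{p_j}.
\end{multline*}
If $\lambda\ge\lambda_0$ and $|x-x'|\le\rho$, then $\chi_\lambda(x)\le(1+\e)\chi_{(1+\e)\lambda}(x')$. Multiply the last display by $\chi_{(1+\e)\lambda}(x')$ and integrate in $x'$. With \eqref{mass} we obtain
\[ \mc B_r(\vec\pi',\chi_\lambda)\,\Gamma_0\Bloc(\psi)\le(1+C\e)\,\mc B_r(\vec\pi',\psi)\,Y(\vec\pi',(1+\e)\lambda). \]
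The claim and \eqref{fub} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
Let $A^*=\Bloc\cdot\sup_{\vec a}\Bqp(\vec a)$. Theorem \ref{main} was proved uniformly in $\vec a$, so $r^{-\kappa}\mc B(\vec\pi,1_{rK})\to A^*$. Apply Lemma \ref{compare} first with $\chi=1_K$ and one fixed $\lambda$, and then with $\chi$ the gaussian and arbitrary $\lambda$. We find $r_1$, $\lambda_1$ and $\nu>0$ such that
\[ R^{-\kappa}\,\uBL(\vec\pi',\vec p,R)\le R^{-\kappa}\mc B(\vec\pi',1_{RK})\le(1+C\e)\,r^{-\kappa}\mc B(\vec\pi',1_{rK}) \]
whenever $r\ge r_1$, $R\ge\lambda_1r$ and $\|\vec\pi'-\vec\pi\|<\nu$. For fixed $r$, the quantity $\mc B(\vec\pi',1_{rK})$ is continuous at $\vec\pi$. Indeed, the integrands for $\vec\pi'$ and $\vec\pi$ are bounded by $1$, and they agree on $rK\setminus E_\delta$ with $\delta=Cr\|\vec\pi'-\vec\pi\|$. Letting $\vec\pi'\to\vec\pi$ and $R\to\infty$, then $r\to\infty$, and finally $\e\to0$, shows that the limit superior is at most $A^*$.

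If $W=\{0\}$, the reverse inequality follows from \eqref{critical} by taking $\vec\pi'=\vec\pi$. Suppose that $W\ne\{0\}$, and fix $\e$. For large $R$, Lemma \ref{slab} gives a shift $\vec a$, a slab $\Omega$ of width $L$ centered at some $z\in W$, and step functions with $\|f_j\|_1\le1$ such that $\int_\Omega\Pi\vec f\ge(A^*-C\e)R^\kappa$. Translate by a vector in $W$ of length at most $2\sqrt R$, changing $\vec a$ and $\vec f$ accordingly, so that $|z|\ge\sqrt R$ and $\Omega\subset(R+2\sqrt R)K$. Define
\[ \pi_j'x=\pi_jx+\frac{\langle x,z\rangle}{|z|^2}\,a_j. \]
Then $\|\vec\pi'-\vec\pi\|\lesssim R^{-1/2}$, and $\pi_j'x=\pi_jx+a_j+O(LR^{-1/2})$ on $\Omega$. By \eqref{edge},
\[ \uBL(\vec\pi',\vec p,R+2\sqrt R)\ge(A^*-C\e-CLR^{-1/2})R^\kappa. \]
Letting $R\to\infty$ and then $\e\to0$ completes the proof.
\end{proof}

\end{document}
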